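# Back stress prevents collapse: global well-posedness of the two-dimensional Groma–Csikor–Zaiser model and blow-up for the Groma–Balogh model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-dimensional Groma–Csikor–Zaiser system for dislocation densities in a channel, including the long-range elastic stress, has a unique global entropy solution for positive data of arbitrary size. In one dimension, and for weak elastic coupling in two, the solution converges exponentially to an equilibrium. Without the back stress the system becomes the Groma–Balogh model. We prove that this model blows up in finite time from compactly supported, nonnegative data that belong to $C^\alpha$ for every $\alpha<1$.

## 1. Introduction

Let $\theta^\pm(x,y,t)\ge0$ be the densities of positive and negative edge dislocations gliding in the $x$ direction. Put
$$m=\theta^++\theta^-,\qquad u=\theta^+-\theta^-,\qquad K(x,y)=\frac{x(x^2-y^2)}{(x^2+y^2)^2}.$$
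The model of Groma, Csikor and Zaiser [GCZ], with constant applied stress $\tau\in\mathbb R$ and elastic coupling $\gamma\ge0$, is
$$\partial_t\theta^\pm\pm\partial_x\Big[\theta^\pm\Big(\sigma-\frac{u_x}{m}\Big)\Big]=0,\qquad \sigma=\tau+\gamma K*u. \tag{1.1}$$
The term $u_x/m$ is the *back stress*. Deleting it gives the earlier model of Groma and Balogh [GB].

We pose (1.1) in a channel $I\times\mathbb R$, $I=(-1,1)$, with impenetrable walls, embedded in an infinite elastic medium. With $Su=\gamma K*(u\mathbf 1_{I\times\mathbb R})$, the problem reads
$$u_t=J_x,\qquad m_t=\Big(\frac{uJ}{m}\Big)_x,\qquad J=u_x-\sigma m,\qquad \sigma=\tau+Su,\qquad J|_{x=\pm1}=0. \tag{1.2}$$
There is no diffusion in $y$, and the equation for $m$ is a nonlinear conservation law, so shocks must be allowed.

### Previous results

To my knowledge, (1.1) has been analysed only for solutions independent of $y$, for which the elastic term vanishes.

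- For $\tau=0$ the system decouples. Ibrahim [I] proved existence, and uniqueness when $\theta^+\theta^-$ is bounded below.
- For $\tau\neq0$, Ibrahim, Jazar and Monneau [IJM1, IJM2] proved existence of a weak solution of the integrated system. They did not obtain uniqueness, and treated the long-time behaviour only formally.

For the two-dimensional Groma–Balogh model, Cannone, El Hajj, Monneau and Ribaud [CEMR] constructed global weak solutions. Local well-posedness was proved by El Hajj [E] for Hölder densities and by Li, Miao and Xue [LMX] for Sobolev densities. The latter authors obtained global regularity after adding a dissipation $|D|^s$, $1\le s\le2$. Wan and Chen [WC] proved long-time existence for small data and recorded global well-posedness as an open question.

### New results

Write $\|\cdot\|_p$ for the $L^p(I)$ norm in $x$, TV for total variation in $x$, and $Q_T=I\times(0,T)$. Statements about a line $y=\text{const}$ are meant for a.e. $y$, and $\sup_y$ is an essential supremum.

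Measurable initial data are *admissible with constant $A$* if, on each line,
$$A^{-1}\le\theta_0^\pm\le A,\qquad \mathrm{TV}(\theta_0^\pm)\le A,\qquad \|\partial_xu_0\|_2\le A .$$
No regularity or decay in $y$ is required, and no compatibility condition at the walls.

Let $f\in L^1(0,T;W^{1,1}_0(I))$ and $G\in L^1(Q_T)$. An *entropy solution* of
$$m_t=(f/m)_x+G \tag{1.3}$$
is a positive $m\in C([0,T];L^1)$, with $m$ and $1/m$ bounded, such that for all $k>0$
$$\partial_t|m-k|+\partial_x\Big(f\Big|\frac1m-\frac1k\Big|\Big)\le \operatorname{sgn}(m-k)\Big(\frac{f_x}{k}+G\Big)\quad\text{in }\mathcal D'(Q_T). \tag{1.4}$$

An *entropy solution of (1.2)* on $[0,T]$ is a measurable pair $\theta^\pm$, bounded above and below by positive constants, such that:

- $J=u_x-\sigma m$ is bounded in $C([0,T];L^2)\cap L^2(0,T;H^1_0)$, uniformly in $y$;
- on each line, $u_t=J_x$ and $m$ is an entropy solution of (1.3) with $f=uJ$ and $G=0$.

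**Theorem A (global well-posedness).** *For every $\tau$, every $\gamma\geq0$ and all admissible data, (1.2) has a unique global entropy solution. There is $C=C(A,\tau,\gamma)$ such that, for all $t\ge0$,*
$$|u|+|\sigma|+\|J\|_2\le C,\qquad C^{-1}e^{-Ct}\le\theta^\pm\le Ce^{Ct}.$$
*On bounded time intervals, $\mathrm{TV}(\theta^\pm)$ is bounded uniformly in $y$. For two solutions with admissible data, the distance*
$$\Delta(t)=\sup_y\big(\|m-\tilde m\|_1+\|u-\tilde u\|_{W^{1,1}}\big)(t)$$
*satisfies $\sup_{t\le T}\Delta(t)\le C_T\Delta(0)^{\beta_T}$, where $C_T,\beta_T>0$ depend only on $A,\tau,\gamma,T$.*

Since $K=\partial_y\big(xy/(x^2+y^2)\big)$, the operator $S$ annihilates functions independent of $y$. Theorem A therefore includes uniqueness for the one-dimensional system of [IJM2] with arbitrary $\tau$ and admissible data.

**Theorem B (relaxation).** *Suppose that the admissible data are independent of $y$, or that $\gamma\le\gamma_0$ for a certain $\gamma_0(A,\tau)>0$. Then the densities are bounded uniformly in time. There are bounded $\theta^\pm_\infty\ge0$ with $\partial_xu_\infty=(\tau+Su_\infty)m_\infty$, and constants $C,c>0$, such that*
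$$|u(t)-u_\infty|+\Big|\int_{-1}^x(m(t)-m_\infty)\,dx'\Big|\le Ce^{-ct}.$$

The formal computation in [IJM2, §8] gives the long-time profile $m=\tau\cosh(\tau x)/\sinh\tau$, $u=\tau\sinh(\tau x)/\sinh\tau$. This profile is not even locally attracting. Indeed, perturb $m$ slightly, keeping its mass, and solve $u_x=\tau m$, $\int_I u=0$. The result is another admissible stationary solution. Thus the limit depends on more than the two masses.

The last theorem concerns the Groma–Balogh model in the plane, with $\theta^-=0$, $\tau=0$ and $\gamma=1$:
$$\theta_t+\partial_x(\theta\,K*\theta)=0. \tag{1.5}$$
Let $\mu(y)=|y|\log(1/|y|)$ for $|y|\le1$, and $\mu(y)=0$ otherwise. Fix an even $g\in C_c^\infty(-1,1)$ with $g\ge0$ and $\int g=1$.

**Theorem C (blow-up without back stress).** *Let $\theta_0(x,y)=\varepsilon^{-1}g(x/\varepsilon)\mu(y)$, which lies in $C^\alpha_c(\mathbb R^2)$ for every $\alpha<1$. For small $\varepsilon$, the unique maximal $C^\alpha$ solution of (1.5) has a finite lifespan $T^*\le C/\log(1/\varepsilon)$, and*
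$$\int_0^{T^*}\|\theta(t)\|_{L^\infty(\mathbb R^2)}\,dt=\infty .$$
*With the back stress restored, the solution with the same data is global and uniformly bounded.*

By the scaling $\theta\mapsto\lambda\theta(\cdot,\lambda t)$, blow-up also occurs for arbitrarily small data.

**Scope.** Theorem A requires positive densities, so it does not give uniqueness for the data with vacuum treated in [IJM2]. The data in Theorem C have the local regularity considered in [E], but different behaviour at infinity. They are not Lipschitz, and blow-up from smooth data is not settled here.

**Method.** The product $w=4\theta^+\theta^-=m^2-u^2$ formally satisfies
$$w_t+\frac{uJ}{m^2}w_x=2w\Big(\frac{J^2}{m^2}+\frac{\sigma J}{m}\Big).$$
No derivative of $J$ appears. Hence the energy norm of $J$ controls $w$ from above, from below and in $BV$. (Lower bounds for $w$ already play a central role in [I, IJM1].) In turn, conservation of mass on each line controls the energy norm of $J$. Blow-up is driven by an attraction towards the axis $x=0$ that accumulates over dyadic scales. Such accumulation is familiar from the Euler equations [BC, El].

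## 2. The elastic stress

In Sections 2–6, $*$ denotes convolution in $y$ only, and $q'=q/(q-1)$.

**Lemma 1.** *For $2\le q<\infty$ let $\nu_q(y)=\gamma\|K(\cdot,y)\|_{L^q(-2,2)}$. Then $\int\nu_q\le C\gamma q$, and*
$$\|Sv\|_\infty\le\nu_q*\|v\|_{q'},\qquad \|Sv\|_q\le\nu_q*\|v\|_1,\qquad \|\partial_xSv\|_q\le C\nu_q*\|v\|_{W^{1,1}}. \tag{2.1}$$
*For every $\eta>0$ there are nonnegative $l_\eta,\tilde l_\eta\in L^1(\mathbb R)$, with $\int l_\eta\le\eta$, such that*
$$\|Sv_x\|_1\le l_\eta*\|v_x\|_1+\tilde l_\eta*\|v\|_1\qquad\text{if } v|_{x=\pm1}=0. \tag{2.2}$$

*Proof.* From $|K|\le|x|/(x^2+y^2)$ we get $\nu_q\le C\gamma\min(|y|^{-1+1/q},y^{-2})$. Then (2.1) is Young's inequality in $x$. For its last part, note that $\partial_x(v\mathbf 1_I)$ is a measure of mass at most $C\|v\|_{W^{1,1}}$.

For (2.2), split the integral at $|y-y'|=\delta$. On the inner part use the kernel $C\nu_2\mathbf 1_{|y|<\delta}$, whose integral tends to zero with $\delta$. On the outer part integrate by parts in $x'$ and use $|K_x|\le y^{-2}$. ∎

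By Minkowski's inequality, these estimates also hold after taking $L^p$ norms in time on each line.

## 3. The equation for the total density

In this section $y$ is fixed. Reflect $m$ and $G$ evenly and $f$ oddly across the walls, obtaining functions on the circle $\mathbb R/4\mathbb Z$. Then (1.4) holds on the whole circle. Indeed, cutting off a test function within distance $\delta$ of the walls costs at most $C\int\sup_{\operatorname{dist}(x,\partial I)\le\delta}|f|\,dt+o(1)$, which tends to zero. In particular, mass is conserved when $G=0$.

**Lemma 2.** *Let $m,\tilde m$ be entropy solutions of (1.3) with coefficients $(f,G)$ and $(\tilde f,\tilde G)$. Suppose that both take values in $[1/\Lambda,\Lambda]$ and that $\mathrm{TV}(\tilde m(t))\le\Lambda$. Then*
$$\|(m-\tilde m)(t)\|_1\le\|(m-\tilde m)(0)\|_1+\int_0^t\big(C_\Lambda\|f_x-\tilde f_x\|_1+\|G-\tilde G\|_1\big)\,ds.$$

*Proof.* We use Kruzhkov's doubling of variables [K] on the circle. Evaluate $m,f,G$ at $x$ and $\tilde m,\tilde f,\tilde G$ at $x'$, and put $D=|1/m-1/\tilde m|$. The right sides of the two entropy inequalities add up to
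$$\operatorname{sgn}(m-\tilde m)\Big(\frac{f_x}{\tilde m}-\frac{\tilde f_{x'}}{m}+G-\tilde G\Big)\le f_xD+\Lambda|f_x-\tilde f_{x'}|+|G-\tilde G|.$$
After using this bound, remove the doubling in time by continuity of translations in $L^1$. With a spatial mollifier $\zeta_\epsilon=\zeta_\epsilon(x-x')$ we obtain
$$\frac d{dt}\iint|m-\tilde m|\zeta_\epsilon\le I_1+I_2+\iint\big(\Lambda|f_x-\tilde f_{x'}|+|G-\tilde G|\big)\zeta_\epsilon,$$
where
$$I_1=\iint\big[(f(x)-f(x'))\zeta_\epsilon'+f_x(x)\zeta_\epsilon\big]D,\qquad I_2=\iint(f-\tilde f)(x')\,\zeta'_\epsilon D .$$

In $I_1$ substitute $x'=x-\epsilon z$. Difference quotients of $f$ converge in $L^1_{x,t}$, and $\int(z\zeta'+\zeta)\,dz=0$. Hence $I_1\to0$ in $L^1(0,T)$.

In $I_2$ integrate by parts in $x'$:
$$|I_2|\le C\Lambda\|f_x-\tilde f_x\|_1+C\|f-\tilde f\|_\infty\mathrm{TV}(1/\tilde m)\le C_\Lambda\|f_x-\tilde f_x\|_1 .$$
Now let $\epsilon\to0$. ∎

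The next lemma contains a source term that vanishes when $J=u_x-\sigma m$. It makes the equation for $w$ hold at every step of the iteration in Section 4.

**Lemma 3.** *Let $u,\sigma\in L^\infty(0,T;H^1)$ and $J\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$. Assume that $u_t=J_x$, that $u_x-J$ is bounded, and that $|\sigma|\le\Sigma$. Let $m_0>0$ be of bounded variation, with $w_0=m_0^2-u(0)^2$ bounded below by a positive constant. Then*
$$m_t=\Big(\frac{uJ}m\Big)_x+G,\qquad G=\frac{m^2-u^2}{m^3}\,J\,(J+\sigma m-u_x),\qquad m(0)=m_0 \tag{3.1}$$
*has a unique entropy solution. The function $w=m^2-u^2$ satisfies*
$$w\ge e^{-\Sigma^2t/2}\inf w_0,\qquad 1+w\le(1+\sup w_0)\exp\int_0^t\big(2\|J\|_\infty^2+\Sigma\|J\|_\infty\big)ds. \tag{3.2}$$
*Moreover, $\sup_t\mathrm{TV}(m(t))$ is bounded in terms of $T$, $\inf w_0$, $\|w_0\|_{BV}$ and the stated norms of $u,\sigma,J$.*

*Proof.* Put $H=J^2$ and $P=\sigma J$. Both lie in $L^1(0,T;W^{1,1})$. Reflect $u,H,P,w_0$ evenly and $J$ oddly. Outside $[0,T]$, extend $u$ by its endpoint values and $J,H,P$ by zero.

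Mollify $u,J,H,P$ in $(x,t)$, and $w_0$ in $x$, at scale $\epsilon$. Until we pass to the limit, the same letters denote the mollified functions. They satisfy $u_t=J_x$ and, by Cauchy–Schwarz, $|P|\le\Sigma\sqrt H$. On the circle, solve
$$m_t=\Big(\frac{uJ-\epsilon^2uu_x}{m}\Big)_x+\frac{m^2-u^2}{m^3}(H+Pm-u_xJ)+\epsilon^2m_{xx} \tag{3.3}$$
with $m(0)=(w_0+u(0)^2)^{1/2}$. This viscous balance law has a smooth solution as long as $m$ stays in a compact subset of $(0,\infty)$.

Using $u_t=J_x$ and $mm_x=uu_x+w_x/2$, equation (3.3) becomes
$$w_t+cw_x=\mathcal R+\epsilon^2w_{xx},\qquad c=\frac{uJ}{m^2}+\epsilon^2\frac{m_x}m,\qquad \mathcal R=2w\Big(\frac H{m^2}+\frac Pm\Big).$$
So $w$ stays positive. Completing the square and using $w\le m^2$ gives
$$-\tfrac12\Sigma^2w\le \mathcal R\le2H+2|P|\sqrt w\le(2H+|P|)(1+w).$$
The maximum principle now gives global existence for (3.3), with bounds that converge to (3.2).

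The derivative $z=w_x$ solves $z_t+(cz)_x=\mathcal R_x+\epsilon^2z_{xx}$. Therefore
$$\frac d{dt}\|w_x\|_1\le\|\mathcal R_x\|_1\le C(\|H\|_\infty+\|P\|_\infty)(\|w_x\|_1+\|u_x\|_1)+C(\|H_x\|_1+\|P_x\|_1).$$
Gronwall's lemma bounds $\mathrm{TV}(w)$, and hence $\mathrm{TV}(m)$, uniformly in $\epsilon$.

By (3.3), $m_t$ is bounded in $L^\infty_tW^{-1,1}_x$. So a subsequence converges in $C([0,T];L^1)$. The coefficient $uJ-\epsilon^2uu_x$ converges to the original $uJ$ in $L^1_tW^{1,1}_x$, because $\|u_{xx}\|_2\le C/\epsilon$. The source in (3.3) converges to $G$ in $L^1$.

The viscous entropy inequalities therefore give (1.4) for every $k$ such that $\{m=k\}$ is a null set. For the remaining $k$, average the limits from above and below.

Finally, $G$ is Lipschitz in $m$ with constant $C(\|J\|_\infty^2+\|J\|_\infty)\in L^1(0,T)$. Uniqueness follows from Lemma 2, with the constructed solution as $\tilde m$, and Gronwall's lemma. ∎

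By uniqueness, the whole viscous family converges. Hence the solution is measurable in $y$ whenever the coefficients and data are.

## 4. Local existence, uniqueness and stability

Throughout this section $T\le1$.

### 4.1. The iteration

Fix admissible data. A *state* is a measurable triple $U=(u,J,m)$ such that:

- $u(0)=u_0$;
- $u$, $J$ and $\sigma=\tau+Su$ satisfy the hypotheses of Lemma 3, uniformly in $y$;
- $m$ is the solution of (3.1).

For a state, put
$$a=u/m\in[-1,1],\qquad b=\sigma m,\qquad r=u_x-J .$$
Then $G=wm^{-3}J(b-r)$. By Lemma 1, $\sigma_t=SJ_x$ and $\sigma\in H^1(Q_T)\cap L^\infty$ on each line. We may therefore multiply (3.1) by $\sigma$, which gives
$$b_t=(\sigma aJ)_x+h,\qquad h=-\sigma_xaJ+\sigma G+m\,SJ_x. \tag{4.1}$$

Let $b_0=(\tau+Su_0)m_0$ and $J_0=\partial_xu_0-b_0$. Define a new state $\hat U$ by
$$\hat J_t=\hat J_{xx}-b_t,\qquad \hat J|_{x=\pm1}=0,\qquad \hat J(0)=J_0,\qquad \hat u=u_0+\int_0^t\hat J_x\,ds, \tag{4.2}$$
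with $\hat m$ given by Lemma 3. To see that this is well defined, note first that $b_t\in L^2_tH^{-1}$, so $\hat J\in C_tL^2\cap L^2_tH^1_0$. Next, $\hat r_t=b_t$ and $\hat r(0)=b_0$, so
$$\hat r=b .$$
In particular $\hat u\in L^\infty_tH^1$, and then $\hat\sigma\in L^\infty_tH^1$ by (2.1).

By the uniqueness in Lemma 3, the entropy solutions of (1.2) are exactly the fixed points of $U\mapsto\hat U$.

### 4.2. Uniform bounds

Let $R^2=1+\sup_y\|J_0\|_2^2$. Consider states that satisfy, on each line,
$$\sup_t\|J\|_2\le R,\qquad\|J_x\|_{L^2(Q_T)}\le R,\qquad|u|\le A+1. \tag{4.3}$$
By (2.1) and (3.2), these conditions alone imply $m+1/m\le C$ and $|b|\le B$. The constants depend only on $A,\tau,\gamma$, and we take $B\ge\sup|b_0|$. Impose also
$$|r|\le B. \tag{4.4}$$
Then $\|u\|_{H^1}$, $\|\sigma\|_{H^1}$ and $\mathrm{TV}(m)$ are bounded as well.

We claim that (4.3)–(4.4) are preserved when $T$ is small. By (4.1), (2.2) and the embedding $L^1\subset H^{-1}$,
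$$\sup_y\|b_t\|_{L^2_tH^{-1}}\le C\eta+C_\eta T^{1/2}\le1,$$
if we choose first $\eta$ and then $T$. The energy inequality for (4.2) gives the first two bounds in (4.3) for $\hat J$. Also $|\hat r|=|b|\le B$. Finally, $\|\hat u-u_0\|_2\le RT^{1/2}$ and $\|\hat u-u_0\|_{H^1}\le C$, so $|\hat u-u_0|\le CT^{1/4}\le1$. This proves the claim.

The Dirichlet heat semigroup maps $L^p$ to $L^{\tilde p}$, $\tilde p\ge p$, with norm at most $Ct^{-(1/p-1/\tilde p)/2}$. One derivative, on either side, costs a further factor $t^{-1/2}$. Thus
$$\|\hat J(t)\|_\infty\le Ct^{-1/4}+C\int_0^t\Big(\frac{\|J\|_2}{(t-s)^{3/4}}+\frac{\|\sigma_xaJ-\sigma G\|_1}{(t-s)^{1/2}}+\|SJ_x\|_\infty\Big)ds\le Ct^{-1/4}.$$

Call a state *$\Lambda$-bounded* if the quantities
$$m,\quad 1/m,\quad |r|,\quad \mathrm{TV}(m),\quad \|J\|_2,\quad t^{1/4}\|J\|_\infty,\quad \|J_x\|_{L^2(Q_T)}$$
are all at most $\Lambda$. Define $U^1$ by (4.2) with $b\equiv b_0$, and set $U^{n+1}=\widehat{U^n}$. We have shown that all the $U^n$ are $\Lambda$-bounded, with $\Lambda$ and $T$ depending only on $A,\tau,\gamma$.

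Lemma 3 and the bound for $\|\hat J\|_\infty$ also show that every entropy solution with admissible data is $\Lambda$-bounded for some $\Lambda$.

### 4.3. Differences

Consider two states, possibly with different data. Assume that they and their images are $\Lambda$-bounded. Write $\delta$ for differences, and set
$$p(t)=\sup_y\Big(\sup_{s\le t}\|\delta J\|_1+\|\delta J_x\|_{L^1(Q_t)}\Big),$$
$$e(t)=\sup_{y,\,s\le t}\big(\|\delta u\|_1+\|\delta m\|_1\big),\qquad g(t)=\sup_{y,\,s\le t}\|\delta r\|_1 .$$
Let $\hat p,\hat g$ be the corresponding quantities for the images. Put
$$d=p+e+g,\qquad Z(t)=\int_0^ts^{-1/2}d(s)\,ds,\qquad d_0=\sup_y\big(\|\delta m_0\|_1+\|\delta u_0\|_{W^{1,1}}\big).$$

**Lemma 4.** *For all $q\ge2$ and $\eta>0$, with $C$ independent of $q$ and $\eta$,*
$$\hat g\le Ce,\qquad e\le C(d_0+p+t^{1/2}d),\qquad \hat p\le C\big(d_0+qZ^{1-1/q}+(\eta+C_\eta t^{1/4})d\big). \tag{4.5}$$

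*Proof.* Since $u_x=J+r$, Lemma 1 gives
$$\|\delta u\|_{W^{1,1}}+\|\delta u\|_\infty+\|\delta\sigma\|_\infty+\|\delta\sigma_x\|_2\le Cd,\qquad\|\delta\sigma\|_1\le Ce .$$
The first inequality in (4.5) follows from $\hat r=\sigma m$.

For the second, note that $\|\delta u\|_1\le d_0+p$. At time $s$ we also have
$$\|\delta(uJ)_x\|_1+\|\delta G\|_1\le C\|\delta J_x\|_1+C\big(s^{-1/4}+\|J_x\|_2\big)d(s).$$
Integrate in time and apply Lemma 2.

For the third, let $F=\delta(\sigma aJ)$. Then $v=\delta\hat J$ solves the Dirichlet problem $v_t=v_{xx}-F_x-\delta h$. On each line,
$$\begin{aligned}\sup_{s\le t}\|v\|_1+\|v_x\|_{L^1(Q_t)}\le C\Big(&\|\delta J_0\|_1+\|\delta h\|_{L^1(Q_t)}+q\|F\|_{L^{q'}(Q_t)}\\&+\sup_{t'\le t}\int_0^{t'}(t'-s)^{-1/2}\|F\|_1\,ds\Big).\end{aligned} \tag{4.6}$$
All terms except the third come from the semigroup bounds. The third is parabolic maximal regularity. After reflection, $F\mapsto v_x$ is a parabolic Calderón–Zygmund operator. It is of weak type $(1,1)$, so by Marcinkiewicz interpolation its norm on $L^{q'}$ is at most $Cq$.

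We have $\|\delta J_0\|_1\le Cd_0$, $|F|\le Cs^{-1/4}$ and $\|F\|_1\le Cs^{-1/4}d(s)$. Thus the last term of (4.6) is at most $Ct^{1/4}d$. Since $q'\le2$, we also get
$$\|F\|_{L^{q'}(Q_t)}\le CZ^{1-1/q}.$$
The same bound holds for $\delta(aJ)$. As $\|\sigma_x\|_q\le Cq$ by (2.1),
$$\|\delta(\sigma_xaJ)\|_{L^1(Q_t)}\le CqZ^{1-1/q}+Ctd .$$
Next, $\|\delta(\sigma G)\|_{L^1(Q_t)}\le Ct^{3/4}d$. Finally, (2.1) and (2.2) give
$$\|\delta(mSJ_x)\|_{L^1(Q_t)}\le d\int_0^t\|SJ_x\|_\infty\,ds+\Lambda\|S\delta J_x\|_{L^1(Q_t)}\le C(t^{1/2}+\eta+C_\eta t)d .$$
Inserting these bounds in (4.6) proves the lemma. ∎

### 4.4. Consequences

Suppose that (4.5) holds without hats. Choosing $\eta$ and then $t_1$ small, we get
$$d\le C(d_0+qZ^{1-1/q})\qquad\text{on }[0,t_1].$$
We now follow Yudovich [Y]. Let $d_0\le\epsilon\le1/16$, with $\epsilon>0$, and put $Y=Z+\epsilon$. Then $Y'\le Cqt^{-1/2}Y^{1-1/q}$. After decreasing $t_1$, this gives
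$$Y\le(\epsilon^{1/q}+1/4)^q .$$
Choose $q$ so that $\epsilon^{1/q}=1/4$. Then $Y\le2^{-q}=\epsilon^{1/2}$, and hence $d\le C\epsilon^{1/3}$. Since $d$ is bounded in any case,
$$d\le Cd_0^{1/3}\qquad\text{on }[0,t_1]. \tag{4.7}$$
The constants $C$ and $t_1$ depend only on $\Lambda,\tau,\gamma$.

*Uniqueness and stability.* Entropy solutions are fixed points, so (4.7) applies to any two of them. They remain admissible at later times by Lemma 3, so the estimate can be iterated. This proves uniqueness. It also proves the stability estimate in Theorem A, once the bounds of Section 5 are known.

*Existence.* Apply (4.5) to $U^n$ and $U^l$, and take the upper limit as $n,l\to\infty$. By Fatou's lemma, the upper limits of $p,e,g$ satisfy (4.5) without hats and with $d_0=0$. They therefore vanish on $[0,t_1]$, and the iteration is Cauchy for the distance $d$.

The limit inherits all the uniform bounds. It satisfies $r=b$, because $r^{n+1}=b^n$. Moreover $u^nJ^n\to uJ$ in $L^1_tW^{1,1}$ and $G^n\to0$ in $L^1$, so (1.4) passes to the limit as in Lemma 3. Finally, $J_t=J_{xx}-b_t\in L^2_tH^{-1}$ gives $J\in C_tL^2$.

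We have obtained an entropy solution on an interval whose length depends only on $A,\tau,\gamma$.

## 5. The global bound: proof of Theorem A

Consider an entropy solution on an arbitrary interval $[0,T]$. Constants in this section depend only on $A$, $\tau$ and an upper bound for $\gamma$. They do not depend on $T$. Put
$$X=1+\sup_{y,t}\|J\|_2,\qquad\Sigma=1+\sup|\sigma|,\qquad N(y,t)=\|J_x\|_2 .$$
Let $\bar\nu$ be the probability density proportional to $\|K(\cdot,y)\|_{L^2(-2,2)}$.

**The stress.** Mass is conserved on each line, so $\|u\|_1\le\|m\|_1\le4A$. From $u_x=J+\sigma m$ we get $\|u\|_\infty+\|u\|_{W^{1,1}}\le C(X+\Sigma)$. Apply (2.1) with $q=48$, and interpolate $\|u\|_{q'}$ between $L^1$ and $L^\infty$. This gives $\Sigma\le C(X+\Sigma)^{1/48}$. Consequently
$$\Sigma\le CX^{1/48},\qquad\|\sigma_x\|_3\le CX. \tag{5.1}$$

**The energy.** By (4.1)–(4.2) with $G=0$,
$$J_t=J_{xx}-(\sigma aJ)_x+\sigma_xaJ-m\,SJ_x. \tag{5.2}$$
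Multiply by $J$ and use $\|J\|_\infty^2\le XN$. The three lower-order terms satisfy
$$\Big|\int\sigma aJJ_x\Big|\le\Sigma XN,\qquad \int|\sigma_x|J^2\le CX\|J\|_3^2\le CX^{8/3}N^{1/3},$$
$$\int m|J||SJ_x|\le C(XN)^{1/2}\,\bar\nu*N .$$
The inequalities of Young and Jensen give
$$\frac d{dt}\|J\|_2^2+\frac32N^2\le\frac12\bar\nu*N^2+CX^{16/5}. \tag{5.3}$$

**Damping from the conserved mass.** Let
$$\Phi=u-\int_{-1}^x\sigma m\,dx' .$$
For constant $\sigma$, this is essentially the auxiliary function of [IJM2, §6]. We have $\Phi_x=J$ and $\|\Phi\|_1\le C\Sigma$. Nash's inequality gives
$$\|\Phi\|_2\le C\|\Phi\|_1^{2/3}\|J\|_2^{1/3}+C\|\Phi\|_1\le C\Sigma X^{1/3}.$$
Since $J$ vanishes at the walls, for every $\lambda>0$
$$\lambda\|J\|_2^2=-\lambda\int\Phi J_x\le\tfrac12N^2+C\lambda^2\Sigma^2X^{2/3}.$$
Add this to (5.3) and integrate with the weight $e^{-\lambda(t-s)}$. Writing $\mathcal N(y)=\int_0^te^{-\lambda(t-s)}N^2\,ds$, we find
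$$\|J(t)\|_2^2+\mathcal N(y)\le\frac12\sup_y\mathcal N+C\big(1+\lambda^{-1}X^{16/5}+\lambda\Sigma^2X^{2/3}\big).$$
Taking the supremum in $y$ first bounds $\sup_y\mathcal N$, and then bounds $\|J(t)\|_2^2$, by a multiple of the last bracket. Choose $\lambda=X^{5/4}$ and use (5.1):
$$X^2\le C\big(1+X^{39/20}+X^{47/24}\big).$$
Both exponents are less than $2$, so $X\le C$. Hence $\Sigma$, $|u|$ and $\|u\|_{W^{1,1}}$ are bounded independently of $T$.

**Continuation.** Integrating (5.3) and absorbing in the same way gives $\sup_y\int_0^tN^2\,ds\le C(1+t)$. Since $\|J\|_\infty\le N$, the bounds (3.2) yield $C^{-1}e^{-Ct}\le w\le Ce^{Ct}$. The density bounds in Theorem A follow from $w/(4m)\le\theta^\pm\le m$ and $m^2=w+u^2$.

On bounded time intervals, $\|u_x\|_2$ and $\|\sigma_x\|_2$ are then bounded, and so is $\mathrm{TV}(m)$ by Lemma 3. The admissibility constant of the solution therefore stays bounded on bounded intervals. Section 4 extends the solution to all times. ∎

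## 6. Relaxation: proof of Theorem B

If the data are independent of $y$, the solution for $\gamma=0$ solves (1.2) for every $\gamma$. So it suffices to treat small $\gamma\le1$. The constants of Section 5 are uniform in this range.

Write (5.2) as $J_t=J_{xx}-(\sigma aJ)_x-h$. By (2.1) and Poincaré's inequality,
$$\|h\|_1\le\|\sigma_x\|_2\|J\|_2+\|m\|_1\|SJ_x\|_\infty\le C\gamma(N+\bar\nu*N). \tag{6.1}$$

Let $\Sigma$ now be a bound for $|\sigma|$ valid for all times. Put $\kappa=\Sigma+1$ and $\psi(x)=2\cosh\kappa-\cosh\kappa x$. Then $\psi\ge1$ and $\psi''+\Sigma|\psi'|\le-1$.

Set $W=\int_I|J|\psi\,dx$. Test the equation with $\psi J/\sqrt{J^2+\epsilon^2}$ and let $\epsilon\to0$. This gives
$$W'\le\int|J|(\psi''+\sigma a\psi')+C\|h\|_1\le-\|J\|_1+C\|h\|_1 .$$
Since $\|J\|_1\le W\le C\|J\|_1$, it follows that
$$(W^2)'\le-\|J\|_1^2+C\|h\|_1^2 .$$
On the other hand, the energy identity and Nash's inequality $\|J\|_2\le C\|J\|_1^{2/3}N^{1/3}$ give
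$$(\|J\|_2^2)'+N^2\le C_1\|J\|_1^2+C\|h\|_1^2 .$$
Thus $E=\|J\|_2^2+C_1W^2$ satisfies $E'+N^2\le C\|h\|_1^2$ and $E\le CN^2$. For small $\gamma$, (6.1) then gives, with some $c>0$,
$$E'+2cE+\tfrac12N^2\le\tfrac14\bar\nu*N^2 .$$
Multiply by $e^{2ct}$, integrate over a finite interval, and absorb after taking the supremum in $y$. We obtain
$$\sup_y\int_0^\infty e^{2ct}N^2\,dt\le C .$$

The integral in (3.2) is now bounded, so $m$ and $\|u\|_{H^1}$ are bounded uniformly in time. We also have
$$\|u_t\|_2=N,\qquad\Big|\partial_t\int_{-1}^xm\,dx'\Big|=|aJ|\le N .$$
Hence $\int_{-1}^xm$ converges uniformly at an exponential rate. So does $u$, by interpolation between $L^2$ and $H^1$. It follows that $\sigma$ converges uniformly and $m$ converges weakly-$*$. On each line, $J\to0$ along a sequence of times, so $\partial_xu_\infty=(\tau+Su_\infty)m_\infty$. ∎

## 7. Blow-up: proof of Theorem C

The notation of this section is independent of Sections 2–6. We write $z=(x,y)$ and $\sigma=K*\theta$, with convolution and norms on $\mathbb R^2$.

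### 7.1. Local theory

The local theory is the classical one for the vorticity equation [MP, Ch. 2; MB, Ch. 4]. We recall why it applies. With $\omega(s)=s\log(e+1/s)$,
$$\int|K(z-\zeta)-K(z'-\zeta)|\,\theta(\zeta)\,d\zeta\le C\|\theta\|_{L^1\cap L^\infty}\,\omega(|z-z'|).$$
So a nonnegative solution bounded in $L^1\cap L^\infty$ has a log-Lipschitz velocity. It is the push-forward of $\theta_0$ by the flow $X$ of $(\sigma,0)$ [AGS, Thm. 8.2.1]. For two solutions, the same inequality and Jensen's inequality show that $D=\int|X-\tilde X|\theta_0$ satisfies $D'\le C\omega(D)$. This gives uniqueness.

The singular integral estimates
$$\|\nabla\sigma\|_{C^\alpha}\le C(1+\|\theta\|_{C^\alpha}),\qquad\|\nabla\sigma\|_\infty\le C(1+\|\theta\|_\infty)\log(e+\|\theta\|_{C^\alpha})$$
hold with $C$ depending on $\alpha$ and the mass. Along characteristics, $\dot\theta=-\sigma_x\theta$. The Picard iterates are therefore bounded in $C^\alpha$ for a short time, and they converge by the estimate for $D$. For the solution, $M=e+\|\theta\|_{C^\alpha}$ obeys the integral form of
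$$M'\le C(1+\|\theta\|_\infty)M\log M .$$
Thus the solution continues as long as $\int\|\theta\|_\infty\,dt$ is finite.

By uniqueness, $\theta$ is even in $x$. Since the flow is horizontal, $\int\theta(x,y,t)\,dx=\mu(y)$.

### 7.2. Concentrated scales attract

Put $L(r)=\log(1/r)$, and let $r_j=2^{-j}$ for $j\ge2$. Call the scale $r_j$ *good* at a given time if
$$\int_{|y|\le r_j,\ |x|>r_j/20}\theta\,dz\le\frac1{100}r_j^2L(r_j).$$
Define the far-field stress
$$\sigma^r(z)=\int_{|y-y'|>r}K(z-z')\theta(z')\,dz' .$$

**Lemma 5.** *There are absolute constants $c,C_0>0$ such that $V(\rho)=cL(\rho)^2-C_0$ has the following property. Let $\rho\le1/4$ and $0<r\le2\rho$, and suppose that all scales $r_j\ge400\rho$ are good. Then*
$$\sigma^r(x,y)\le-xV(\rho)\qquad\text{for }\ \rho/40\le x\le\rho/20,\quad|y|\le2r .$$

*Proof.* We have
$$K_x=-\frac{x^4-6x^2y^2+y^4}{(x^2+y^2)^3}.$$
Thus $|K_x|\le y^{-2}$ everywhere, and $K_x\le-1/(2y^2)$ when $|x|\le|y|/5$.

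Since $\theta$ is even and $K$ is odd in $x$, a union $\mathcal S$ of horizontal lines away from $z$ contributes
$$\int_{\mathcal S}K(z-z')\theta(z')\,dz'=\frac12\int_{\mathcal S}\int_{-x}^xK_x(x'+\xi,y-y')\,d\xi\,\theta(z')\,dz'. \tag{7.1}$$

First take $\mathcal S=\{r_j/2<|y'|\le r_j\}$ with $r_j\ge400\rho$. There
$$r<0.49\,r_j\le|y-y'|\le1.01\,r_j .$$
The mass of $\mathcal S$ is at least $\frac34r_j^2L(r_j)$. All but at most $\frac1{100}r_j^2L(r_j)$ of it lies in $|x'|\le r_j/20$, where $|x'+\xi|\le|y-y'|/5$. So (7.1) is at most
$$xL(r_j)\Big(-\frac{0.74}{2(1.01)^2}+\frac{0.01}{(0.49)^2}\Big)\le-\frac14xL(r_j).$$
Since $L(r_j)=j\log2$, the sum over these $j$ is at most $-x(2cL(\rho)^2-C)$ for suitable absolute $c$ and $C$. This also holds if there is no such $j$.

The remaining heights satisfy $|y'|>\max(1/4,400\rho)$ or $|y'|\le400\rho$. By (7.1), the first set contributes at most $Cx$. On the second, $|y-y'|>r$ and $|y|\le2r$ imply $|K(z-z')|\le1/|y-y'|\le3/|y'|$. Its contribution is therefore at most
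$$3\int_{|y'|\le400\rho}\frac{\mu(y')}{|y'|}\,dy'\le C\rho L(\rho)\le CxL(\rho).$$
Finally, use $CL(\rho)\le cL(\rho)^2+C'$. ∎

Enlarge $C_0$ so that the zero $\rho_*\in(0,1)$ of $V$ is at most $1/4$.

### 7.3. Concentration reaches every scale in finite time

Take $40\varepsilon<\rho_*$, and let $\ell$ solve
$$\ell'=-\ell V(\ell),\qquad\ell(0)=40\varepsilon. \tag{7.2}$$
It reaches zero at the finite time
$$T_\varepsilon=\int_{L(40\varepsilon)}^\infty\frac{dL}{cL^2-C_0},$$
and $T_\varepsilon\le C/\log(1/\varepsilon)$ for small $\varepsilon$. Suppose, for a contradiction, that $T^*>T_\varepsilon$.

**Claim.** *If $\varepsilon$ is smaller than an absolute constant, then $r_j$ is good at every time $t<T_\varepsilon$ with $\ell(t)\le r_j$.*

*Proof.* We use induction on $j$. Fix $r=r_j$ and such a time $t$, and assume the claim for all larger scales. For $j=2$ there is nothing to assume.

*A moving barrier.* Let $\rho(s)$, $0\le s\le t$, solve the differential equation in (7.2) with $\rho(t)=r$. It has three properties:

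- $\rho(s)$ lies between $r$ and $\rho_*$, so $\rho(s)\le1/4$;
- $\rho(s)\ge\ell(s)$, by comparison;
- $r\le e^{C_0T_\varepsilon}\rho(s)\le2\rho(s)$ for small $\varepsilon$, because $\rho'\le C_0\rho$.

Every scale $r_i\ge400\rho(s)$ is thus larger than both $r$ and $\ell(s)$. By induction it is good at time $s$. So Lemma 5 applies at every $s\in[0,t]$.

Choose smooth even functions $\psi,\chi$ with values in $[0,1]$. Let $\psi$ be nondecreasing on $[0,\infty)$, zero on $[0,1/40]$ and one on $[1/20,\infty)$. Let $\chi$ be one on $[0,1]$ and zero on $[2,\infty)$. Set
$$\varphi(x,y,s)=\psi(x/\rho(s))\,\chi(y/r).$$
Then $\varphi(\cdot,0)\theta_0=0$, since $\rho(0)\ge40\varepsilon$. By Lemma 5 and symmetry in $x$,
$$\varphi_s+\sigma^r\varphi_x=\rho^{-1}\psi'(x/\rho)\chi(y/r)\big(xV(\rho)+\sigma^r\big)\le0 .$$

*Leakage through the barrier.* Only the near field remains. We symmetrize it using $K(-z)=-K(z)$, as in the theory of vortex sheets [S]:
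$$\frac d{ds}\int\varphi\theta\le\frac12\iint_{|y-y'|\le r}\big(\varphi_x(z)-\varphi_x(z')\big)K(z-z')\theta(z)\theta(z')\,dz\,dz' .$$
Here $|K(z)|\le1/|z|$ and $|\nabla\varphi_x|\le C/(r\rho)$. The integrand vanishes unless $|y|,|y'|\le3r$, and that strip has mass at most $Cr^2L(r)$. Therefore
$$\frac1{r^2L(r)}\int\varphi\theta\,\Big|_{s=t}\le C_2\,\mathcal I,\qquad\mathcal I=\int_0^t\frac{rL(r)}{\rho(s)}\,ds. \tag{7.3}$$
The constant $C_2$ is absolute. In particular, it does not involve $\|\theta\|_\infty$.

*The leakage is small.* If $r$ is below an absolute threshold, then $V(\rho)\ge cL(r)^2/8$ for $\rho\le\sqrt r$. Split $\mathcal I$ according to whether $\rho(s)\le\sqrt r$, and use $ds=-d\rho/(\rho V)$ on that part:
$$\mathcal I\le\frac{8r}{cL(r)}\int_r^\infty\frac{d\rho}{\rho^2}+T_\varepsilon\sqrt r\,L(r)\le\frac8{cL(r)}+T_\varepsilon .$$
Fix $\bar r$ below this threshold with $8C_2/(cL(\bar r))\le1/200$. For $r>\bar r$, use instead $\mathcal I\le2T_\varepsilon L(\bar r)$.

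For small $\varepsilon$ we thus have $C_2\mathcal I\le1/100$ for every $r$. Since $\varphi(\cdot,t)=1$ on $\{|y|\le r,\ |x|>r/20\}$, inequality (7.3) shows that $r$ is good at time $t$. ∎

The strip $|y|\le r_j$ has mass at least $r_j^2L(r_j)$. When $r_j$ is good, the rectangle $\{|x|\le r_j/20,\ |y|\le r_j\}$, of area $r_j^2/5$, contains mass at least $0.99\,r_j^2L(r_j)$. Hence
$$\|\theta(t)\|_\infty\ge4L(r_j)\qquad\text{whenever }\ell(t)\le r_j .$$
As $t\uparrow T_\varepsilon$, this holds for arbitrarily large $j$, which contradicts $T^*>T_\varepsilon$. So $T^*\le T_\varepsilon$, and the continuation criterion of §7.1 gives $\int_0^{T^*}\|\theta\|_\infty\,dt=\infty$.

### 7.4. The same data with back stress

With $\theta^-=0$, equation (1.1) becomes
$$\theta_t=\theta_{xx}-(\sigma\theta)_x .$$
Consider functions supported in $|y|\le1$ and bounded in $L^1_x\cap L^\infty_x$ uniformly in $y$. Since $\|K(\cdot,y)\|_{L^2(\mathbb R)}=C|y|^{-1/2}$, they satisfy
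$$\|\sigma\|_\infty\le C\sup_y\|\theta\|_{L^2_x}.$$
Duhamel's formula therefore gives a unique local solution in this space, by contraction. It is nonnegative and conserves the mass of each line.

Let $M$ be its supremum up to a given time. Then $\|\sigma\|_\infty\le CM^{1/2}$. Apply Duhamel's formula on $[\max(0,t-h),t]$, using the $L^1_x\to L^\infty_x$ bound for the heat kernel when $t>h$. For every $h>0$,
$$M\le\|\theta_0\|_\infty+Ch^{-1/2}+Ch^{1/2}M^{3/2}.$$
Taking $h=M^{-3/2}$ gives $M\le\|\theta_0\|_\infty+CM^{3/4}$. The solution is therefore global and uniformly bounded. This completes the proof of Theorem C. ∎

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2005.

[BC] H. Bahouri, J.-Y. Chemin, Équations de transport relatives à des champs de vecteurs non-lipschitziens et mécanique des fluides, *Arch. Ration. Mech. Anal.* 127 (1994).

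[CEMR] M. Cannone, A. El Hajj, R. Monneau, F. Ribaud, Global existence for a system of non-linear and non-local transport equations describing the dynamics of dislocation densities, *Arch. Ration. Mech. Anal.* 196 (2010), 71–96.

[E] A. El Hajj, Short time existence and uniqueness in Hölder spaces for the 2D dynamics of dislocation densities, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 27 (2010), 21–35.

[El] T. M. Elgindi, Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\mathbb R^3$, *Ann. of Math.* 194 (2021).

[GB] I. Groma, P. Balogh, Investigation of dislocation pattern formation in a two-dimensional self-consistent field approximation, *Acta Mater.* 47 (1999), 3647–3654.

[GCZ] I. Groma, F. F. Csikor, M. Zaiser, Spatial correlations and higher-order gradient terms in a continuum description of dislocation dynamics, *Acta Mater.* 51 (2003), 1271–1281.

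[I] H. Ibrahim, Existence and uniqueness for a nonlinear parabolic/Hamilton–Jacobi coupled system describing the dynamics of dislocation densities, arXiv:math/0703783.

[IJM1] H. Ibrahim, M. Jazar, R. Monneau, Dynamics of dislocation densities in a bounded channel. Part I, arXiv:0903.0964.

[IJM2] H. Ibrahim, M. Jazar, R. Monneau, Dynamics of dislocation densities in a bounded channel. Part II, arXiv:0903.1435.

[K] S. N. Kruzhkov, First order quasilinear equations in several independent variables, *Mat. Sb.* 81 (1970).

[LMX] D. Li, C. Miao, L. Xue, On the well-posedness of a 2D nonlinear and nonlocal system arising from the dislocation dynamics, arXiv:1210.4072.

[MB] A. Majda, A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

[MP] C. Marchioro, M. Pulvirenti, *Mathematical Theory of Incompressible Nonviscous Fluids*, Springer, 1994.

[S] S. Schochet, The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation, *Comm. Partial Differential Equations* 20 (1995).

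[WC] R. Wan, J. Chen, Longtime well-posedness for the 2D Groma–Balogh model, *J. Nonlinear Sci.* 26 (2016), doi:10.1007/s00332-016-9320-y.

[Y] V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, *Zh. Vychisl. Mat. Mat. Fiz.* 3 (1963).
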